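# The generic first singularity of the hyperbolic–parabolic chemotaxis system

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Lee constructed solutions of the one-dimensional hyperbolic–parabolic chemotaxis system that form a $C^{1/3}$ cusp, starting from very steep data close to a self-similar Burgers profile. We treat arbitrary smooth data without vacuum. Every finite-time singularity is a gradient catastrophe with rate $(T-t)^{-1}$. For an open dense subset of all data that blow up, the first singularity is a single $C^{1/3}$ cusp, the chemoattractant is exactly $C^{2,1/3}$, and the whole solution is $C^\infty$ in characteristic coordinates up to the blow-up time. Non-generic data produce $C^{1/(2n+1)}$ cusps for every $n$, non-Hölder profiles, jumps, and Cantor blow-up sets.

## 1. Introduction

We study the vasculogenesis model of Gamba et al. [7] on $\mathbb R$:
$$
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+P(\rho))_x=\mu\rho\phi_x-\beta\rho u,\qquad \phi_t-\phi_{xx}+\phi=\rho. \tag{1}
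$$
The positive constants of the last equation have been scaled to $1$. We assume $\mu\in\mathbb R$, $\beta\ge0$, $P\in C^\infty(0,\infty)$, $P'>0$ and $P''\ge0$. This includes $P=A\rho^\gamma$ for all $\gamma\ge1$.

### Previous results

To my knowledge, the only earlier description of a singularity of (1) is Lee's [9], which uses the modulation method of Buckmaster, Shkoller and Vicol [3]. Lee takes $P=A\rho^\gamma$ with $\gamma>1$. Initially, one Riemann variable has slope $-1/\epsilon$, has prescribed Taylor coefficients at a point, and is close to a rescaled Burgers profile in weighted norms. He proves that a single $C^{1/3}$ cusp forms at a time $O(\epsilon)$. The solution stays $C^1$ elsewhere, the other Riemann variable stays $C^1$, and $\phi$ stays $C^2$.

More is known for the one-dimensional Euler equations without forcing. Large-data blow-up and density lower bounds are established in [8, 6, 4]. Neal, Shkoller and Vicol [10] construct $C^{1/(2n+1)}$ cusps near simple waves and prove their finite-codimension stability. Chen, Hu and Shen [5] show that an open dense set of compressive isentropic data produces finitely many $C^{1/3}$ cusps. Their proof extends the solution locally past the blow-up time in characteristic coordinates and applies transversality. It does not cover the nonlocal, irreversible coupling in (1).

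### Notation

Set
$$c=\sqrt{P'},\qquad \sigma(\rho)=\int_1^\rho \frac{c(r)}r\,dr,\qquad \kappa=\frac12+\frac{\rho P''}{4P'},\qquad \ell=\sqrt{\rho/c},$$
$$w=u+\sigma,\qquad z=u-\sigma,\qquad \lambda_\pm=u\pm c,\qquad D_\pm=\partial_t+\lambda_\pm\partial_x .$$
Let $\eta^\pm(a,t)$ be the flow of $\lambda_\pm$, with $\eta^\pm(a,0)=a$. Put $J^\pm=\partial_a\eta^\pm$ and $j^\pm=\ell(\rho)J^\pm$. We regard functions as depending on $(x,t)$ or on $(a,t)$ through $x=\eta^\pm(a,t)$. Thus $D_\pm$ is the time derivative at a fixed label $a$, and $\partial_a=J^\pm\partial_x$.

Let $\mathcal X$ be the set of data with $\rho_0,u_0,\phi_0\in C_b^\infty(\mathbb R)$ (all derivatives bounded) and $\inf\rho_0>0$. We identify a datum with $U=(w_0,z_0,\phi_0)$ and write
$$\|U\|_k=\|(w_0,z_0)\|_{C^k}+\|\phi_0\|_{C^{k+2}}.$$
Let $T=T(U)$ be the lifespan of the smooth solution, and let $\mathcal S=\{U\in\mathcal X:T<\infty\}$.

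We will see that for $U\in\mathcal S$ the uniform limits $j^\pm_*=\lim_{t\to T}j^\pm(\cdot,t)$ exist, and that at least one of them has infimum $0$.

- We call $U$ of **type $+$** if $\inf j_*^->0$. Equivalently, $z_x$ stays bounded.
- Such a datum has a **cusp of order $n$** if $j_*^+$ vanishes to order exactly $2n$ at one label $a_*$ and is bounded below by a positive constant outside each neighbourhood of $a_*$.

Type $-$ and its cusps are defined through the symmetry $(x,u)\mapsto(-x,-u)$, which exchanges the two families.

### Results

**Theorem 1 (every singularity is of shock type).** Let $U\in\mathcal X$.

(a) On every bounded subinterval of $[0,T)$, the functions $\rho,1/\rho,u,\phi,\phi_x,\phi_{xx}$ are bounded, and $w_x,z_x$ are bounded above.

(b) If $T<\infty$, then $\|(\rho_x,u_x)(t)\|_\infty\asymp-\inf_x u_x(x,t)\asymp(T-t)^{-1}$ as $t\to T$.

(c) Suppose that
$$\|U\|_0\le R,\qquad \rho_0\ge1/R,\qquad w_0',z_0'\le R. \tag{2}$$
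If $L=-\inf\min(w_0',z_0')$ exceeds a constant $L_0(R)$, then $T\asymp 1/L$, with constants depending only on $R$.

(d) In the norm $\|\cdot\|_1$, the set $\mathcal S$ is open and $T$ is locally Lipschitz on it.

**Theorem 2 (structure).** Let $U\in\mathcal S$ be of type $+$. In the coordinates $(a,t)$ of $\eta^+$, the functions $\eta^+-a,\rho,u,z_x,\phi,\phi_x,\phi_{xx}$ extend to $C_b^\infty(\mathbb R\times[0,T])$.

Suppose also that $U$ has a cusp of order $n$. Let $x_*=\eta^+(a_*,T)$, let a star denote values at $(x_*,T)$, and put $\vartheta=1/(2n+1)$. Then:

(a) The solution is $C^\infty$ on $(\mathbb R\times[0,T])\setminus\{(x_*,T)\}$, and
$$\sup_{t\le T}\big(\|(\rho,u)\|_{C^{\vartheta}}+\|z\|_{C^{1,\vartheta}}+\|\phi\|_{C^{2,\vartheta}}\big)<\infty.$$

(b) At time $T$, the functions $\rho,u,z_x,\phi_{xx}$ are $C^\infty$ functions of the real root $y=(x-x_*)^{\vartheta}$. For some $\alpha>0$,
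$$(u,\rho,\phi_{xx})=(u,\rho,\phi_{xx})_*+\alpha\Big(-1,-\frac{\rho_*}{c_*},\frac{\rho_*}{c_*}\Big)y+O(y^2).$$
Hence the exponents for $\rho,u,\phi$ in (a) are optimal.

(c) Let $\tau=T-t$ and $x(t)=\eta^+(a_*,t)$. Then $\tau\|w_x(t)\|_\infty\to1/\kappa_*$, and
$$\kappa_*\tau^{-\frac1{2n}}\big[w(x(t)+\tau^{1+\frac1{2n}}X,t)-w(x(t),t)\big]\to W(X)$$
locally uniformly, where $X=-W-\alpha'W^{2n+1}$ for some $\alpha'>0$.

**Theorem 3 (the single $C^{1/3}$ cusp is generic).** The set $\mathcal O$ of data with a cusp of order $1$ is open in $\|\cdot\|_3$ and $C^\infty$-dense in $\mathcal S$. More precisely, every $U\in\mathcal S$ can be moved into $\mathcal O$ by a compactly supported change of $(\rho_0,u_0)$ that is arbitrarily small in any given $C^k$ norm, keeping $\phi_0$ fixed.

**Theorem 4 (every degeneracy occurs).** Let $U\in\mathcal O$ be of type $+$, translated so that $a_*=0$. Let $f\in C^\infty(\mathbb R)$ satisfy $f\ge0$ and $f(0)=0$. For every small $\delta>0$ there is $h\in C_c^\infty$ with $\|h\|_{C^1}\le C\delta^2$ such that $(\rho_0,u_0+h,\phi_0)$ is of type $+$ and
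$$j_*^+=f\ \text{ on }[-\delta,\delta],\qquad j^+_*>0\ \text{ elsewhere},\qquad \inf_{|a|\ge2\delta}j^+_*>0 .$$
Consequently, each of the following first singularities occurs for a $\|\cdot\|_1$-dense subset of $\mathcal S$:

- a cusp of any prescribed order $n$;
- a continuous profile that lies in no Hölder class;
- a jump discontinuity;
- gradient blow-up on a Cantor set.

Thus the singularity found in [9] arises from generic blow-up data, with no condition on their size, slope or shape. Moreover, $C^1$ regularity away from the cusp improves to $C^\infty$, and $\phi\in C^2$ improves to the optimal $C^{2,1/3}$.

We work with $C_b^\infty$ data, without decay, in place of the weighted Sobolev data of [9]. When both families blow up at the same time, which is a nowhere dense case by Theorem 3, we prove only Theorem 1.

### Method and credit

Resolving blow-up in characteristic coordinates is classical [1]. The factor $\ell$ is Lax's [8]. The density lower bound adapts G. Chen's invariant region [4]. Bounding $\phi_t$ through the continuity equation is from [9]. Estimating time derivatives first and recovering mixed ones by transversality follows [10]. Section 4 is in the spirit of weighted tangent-vector estimates [2, 5].

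The main new ingredients are a heat-potential bound that ignores the degeneracy of the flow (Lemma 5), an exact calculus for these potentials in characteristic coordinates (Lemma 9), and a monotonicity proof of genericity that never goes past the blow-up time (Section 6).

## 2. Preliminaries

With $F=\mu\phi_x-\beta u$, direct computation gives
$$D_+w=D_-z=F,\qquad D_+\rho=-\rho z_x,\qquad D_-\rho=-\rho w_x, \tag{3}$$
$$d\lambda_+=\kappa\,dw+(1-\kappa)\,dz,\qquad d\lambda_-=(1-\kappa)\,dw+\kappa\,dz. \tag{4}$$

Let $\mathcal L=\partial_t-\partial_x^2+1$ and $K(t,x)=e^{-t}(4\pi t)^{-1/2}e^{-x^2/4t}$. Put $S_tf=K(t)*f$ and $\mathcal Gf(t)=\int_0^tS_{t-t'}f(t')\,dt'$. Both $\mathcal G$ and $\partial_x\mathcal G$ are bounded on $L^\infty$. Define
$$\psi=\phi_t+\phi=\phi_{xx}+\rho,\qquad \omega=\psi_x-\rho u .$$
The mass and momentum equations give $\mathcal L\psi=\rho-(\rho u)_x$ and $\mathcal L\omega=(\rho+\rho u^2+P)_x-\rho F-\rho u$. Hence
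$$
\begin{aligned}
\phi&=S_t\phi_0+\mathcal G\rho,\\
\psi&=S_t\psi_0+\mathcal G\rho-\partial_x\mathcal G(\rho u),\\
\omega&=S_t\omega_0+\partial_x\mathcal G(\rho+\rho u^2+P)-\mathcal G(\rho F+\rho u).
\end{aligned}\tag{5}
$$

**Local theory.** By (5), $\|\phi_x(t)\|_{C^k}\le\|\phi_0\|_{C^{k+1}}+C\sup_{t'\le t}\|\rho(t')\|_{C^k}$. So $F$ is a term of order zero, and the classical construction by characteristics [2, Ch. 3] applies. The iterates are bounded in $C^1$ and contract in $C^0$. The equations for higher derivatives, and for derivatives in a parameter, are linear in their top-order terms. This gives the following standard facts.

- There is a unique maximal solution. For $t<T$ it lies in $C_b^\infty(\mathbb R\times[0,t])$, with $\inf\rho>0$.
- If $\rho,1/\rho,u,\rho_x,u_x$ are bounded on a bounded time interval, the solution continues. On that interval, $\|(w,z)(t)\|_{C^k}$ is controlled by these bounds and $\|U\|_k$.
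- Along a segment of data for which these bounds are uniform, the solution is smooth in the parameter, with bounded derivatives.

Constants may always depend on $P,\mu,\beta$ and on a number $R\ge1$. We only consider times $t\le R$.

**Lemma 5.** Let $\eta$ be the flow of a $C_b^\infty$ velocity field on $\mathbb R\times[0,t]$ whose absolute value is at most $V$, where $V\ge2$. Regard $J=\partial_a\eta$ as a function of position and time. Then
$$\int_0^t\!\!\int_{\mathbb R}\frac{(K+|K_x|)(t-t',x-x')}{J(x',t')}\,dx'dt'\le CV\log V .$$

*Proof.* Substitute $x'=\eta(a,t')$. The integral becomes $\int I(a)\,da$, where
$$I(a)=\int_0^t(K+|K_x|)(\tau,y(\tau))\,d\tau,\qquad y(\tau)=x-\eta(a,t-\tau).$$
The term $K$ contributes at most $C$. Since $|K_x|\le C/\tau$, the range $\tau\ge V^{-2}$ contributes at most $C\log V$. For $\tau\le V^{-2}$, use $|y(\tau)-y(0)|\le V\tau$ and $|K_{xx}|\le C\tau^{-3/2}$ to get
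$$|K_x(\tau,y(\tau))|\le|K_x(\tau,y(0))|+CV\tau^{-1/2}.$$
As $\int_0^\infty|K_x(\tau,y)|\,d\tau\le\frac12$ for every fixed $y$, we obtain $I(a)\le C\log V$.

If $|x-a|\ge2VR+2$, then $|y(\tau)|\ge|x-a|/2\ge1$, so $I(a)\le C|x-a|^{-2}$. Integrating in $a$ proves the lemma. ∎

## 3. A priori bounds

**Proposition 6.** Under (2), for $t<\min(T,R)$,
$$\rho+\rho^{-1}+|u|+|\phi|+|\phi_x|+|\psi|\le C,\qquad w_x,z_x\le C.$$

*Proof.* Let $N(t)=2+\sup_{t'\le t}(\|w\|_\infty+\|z\|_\infty)$. For the flow of $u$ we have $\rho J=\rho_0\le C$. Lemma 5 and (5) give $|\phi_x|\le CN\log N$. By (3),
$$N(t)\le C+C\int_0^tN\log N,$$
so $N\le C$. Since $\sigma(\rho)\to\infty$ as $\rho\to\infty$, both $\rho$ and $u$ are bounded. By (5), so are $\phi,\phi_x,\psi$ and $\phi_{xx}=\psi-\rho$.

Next put $v=1/\rho$, $A=vw_x$ and $B=vz_x$. From (3) and (4),
$$D_+A=-\Big(\kappa\rho A-\frac\beta2\Big)(A-B)-\beta A+\mu\phi_{xx}v. \tag{6}$$
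The same equation holds for $D_-B$ with $A$ and $B$ exchanged. Also $(\partial_t+u\partial_x)v=(A+B)/2$.

Let $Q(t)=\sup_x\max(A,B,(1+\beta)v)$. Then $\kappa\rho Q\ge\beta/2$ and $Q\ge B$. So the right side of (6) is at most $CQ$ when $A$ is replaced by $Q$. On a compact subinterval of $[0,T)$, that right side is Lipschitz in $A$ on the relevant range, with some finite constant $\Gamma$. Hence
$$D_+A\le CQ+\Gamma(Q-A).$$
The same inequality holds for $B$ and for $(1+\beta)v$ along their respective flows. Integrating and taking suprema,
$$e^{\Gamma t}Q(t)\le Q(0)+(C+\Gamma)\int_0^te^{\Gamma t'}Q(t')\,dt'.$$
Gronwall's inequality gives $Q(t)\le Q(0)e^{Ct}$, independently of $\Gamma$. ∎

### A linear system along characteristics

We treat the $+$ family and drop the superscript. The $-$ family is identical, with $z_x$ in place of $w_x$. Let
$$g(\rho)=\int_1^\rho\frac{\beta\,dr}{2r\ell(r)},\qquad p=Jw_x=\partial_aw,\qquad q=p-gj .$$
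We have $D_+J=(\lambda_+)_xJ$ and $\rho\ell'/\ell=1-\kappa$, so $D_+j=\kappa w_xj$. Moreover,
$$D_+p=\mu\phi_{xx}J-\tfrac\beta2p-\tfrac\beta2z_xJ,\qquad (D_+g)\,j=-\tfrac\beta2z_xJ .$$
Therefore
$$D_+j=\kappa\ell\,(q+gj),\qquad D_+q=\frac{\mu(\psi-\rho)}{\ell}\,j-\Big(\frac\beta2+\kappa\ell g\Big)(q+gj). \tag{7}$$
Thus $Y=(j,q)^{\mathsf T}$ solves $D_+Y=\mathcal A(\rho,\psi)Y$ for a smooth matrix function $\mathcal A$. Let $M(a,t)$ be the fundamental matrix, so that
$$Y=MY_0,\qquad Y_0=\big(\ell(\rho_0),\;w_0'-(g\ell)(\rho_0)\big)^{\mathsf T}. \tag{8}$$
Under (2), the matrices $\mathcal A$, $M$ and $M^{-1}$ are bounded. If $T<R$, then $M$ and $Y$ extend to $t=T$ as Lipschitz functions of $t$. We write $M_*=M(\cdot,T)$.

From now on, data lie in the convex set
$$\mathcal B_R=\{U\in\mathcal X:\|U\|_1\le R,\ \rho_0\ge1/R\}.$$
Then $C^{-1}\le|Y|\le C$. Together with (5), this gives
$$J^\pm\le C,\qquad |w_x|\le C/J^+,\qquad |z_x|\le C/J^-,\qquad |\omega|+|\psi_x|\le C. \tag{9}$$
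There is $\varepsilon_0=\varepsilon_0(R)>0$ such that, for either family,
$$j\le\varepsilon_0\quad\Longrightarrow\quad p,\ q,\ D_\pm j\le-C^{-1}\quad\text{and}\quad M_{12}\ge C^{-1}. \tag{10}$$
Indeed, $|p|+j\ge C^{-1}$, while $p\le Cj$ by Proposition 6. This gives the first three bounds. The last follows from $j(a,0)\det M=M_{22}j-M_{12}q$.

Let $\underline j(t)=\inf_a\min(j^+,j^-)$. By (10), a value of $j$ below $\varepsilon_0$ keeps decreasing at a definite rate, yet $j>0$ before $T$. If $T<R$, then $\underline j(T)=0$ by (9) and the continuation criterion. Hence
$$\underline j(t)\ge C^{-1}(\min(T,R)-t),\qquad \underline j(t)\le C(T-t)\quad\text{if }T<R. \tag{11}$$
For $T<R$, (10) also gives
$$j^\pm(a,t)\ge\min(\varepsilon_0,j^\pm_*(a)). \tag{12}$$

Finally, let $a(x,t)$ and $b(x,t)$ be the inverses of $\eta^+$ and $\eta^-$, and put $\theta=b-a$. Then $D_\pm\theta=2c/J^\mp$ and $0\le\theta\le C$. In particular,
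$$\int\frac{dt}{J^\mp}\le C\quad\text{along every $\pm$ characteristic.} \tag{13}$$
By (9), $|\partial_a\mathcal A^\pm|\le C/J^\mp$. So (13) yields
$$|\partial_aM^\pm|\le C. \tag{14}$$

**Proof of Theorem 1(a)–(c).** Part (a) is Proposition 6.

For (b), take $R>T$. The upper bounds follow from (9) and (11). For $t$ near $T$, (10) and (11) give a point where $w_x$ or $z_x$ is at most $-C^{-1}(T-t)^{-1}$. Both are bounded above, and $2u_x=w_x+z_x$. This gives the lower bound.

For (c), we use only the bounds that follow from (2). Since $\mathcal A_{12}=\kappa\ell\ge C^{-1}$, there is $t_1(R)>0$ such that $M_{11}\asymp1$ and $M_{12}\asymp t$ for $t<\min(t_1,T)$. By (8), for large $L$,
$$C^{-1}-CLt\le\underline j(t)\le C-C^{-1}Lt$$
on this interval. Hence $T\asymp1/L$. ∎

## 4. Dependence on the data up to the blow-up time

Consider a segment $U^s=U^0+s(U^1-U^0)$, $0\le s\le1$, in $\mathcal B_R$. Put
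$$d_k=\|U^1-U^0\|_k,\qquad T_-=\inf_s\min(T(U^s),R).$$
By (9) and (11), the solutions are smooth in $s$ for $t<T_-$. A dot denotes the $s$-derivative at fixed $(x,t)$. The symbol $\partial_s$ denotes the $s$-derivative at fixed label and time.

**Proposition 7.** For $t<T_-$:

(a) $|\partial_sM^\pm|\le Cd_0$, and hence $|\partial_sY^\pm|\le Cd_1$.

(b) If also $\|U^s\|_2\le R$ and $J^-\ge1/R$ for all $s$, then $|\partial_s\partial_aM^+|\le Cd_1$.

So $M$ depends on one derivative fewer of the data than $Y_0$ does.

*Proof. Step 1: Eulerian variations.* Let $X_+=j^+\dot w$ and $X_-=j^-\dot z$. Linearize (3), using (4) and $D_+j^+=\kappa w_xj^+$. This gives
$$D_+X_+=-(1-\kappa)\ell p^+\dot z+j^+\Big(\mu\dot\phi_x-\frac\beta2(\dot w+\dot z)\Big),$$
and symmetrically for $X_-$. Since $1\le C/J^\mp\le CD_\pm\theta$,
$$|D_\pm X_\pm|\le C_1(D_\pm\theta)\max(|X_+|,|X_-|)+C|\dot\phi_x| .$$
Let $N(t)=\sup_{t'\le t}\sup_x e^{-2C_1\theta}\max(|X_+|,|X_-|)$. Integrating along characteristics,
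$$|X_\pm|\le Cd_0+\tfrac12N(t)e^{2C_1\theta}+C\int_0^t\|\dot\phi_x\|_\infty .$$
Hence $N(t)\le Cd_0+C\int_0^t\|\dot\phi_x\|_\infty$.

As $\theta$ is bounded, $|\dot\rho|+|\dot u|\le CN(1/J^++1/J^-)$. Lemma 5 for the flows $\eta^\pm$ gives $\|\dot\phi_x\|_\infty\le d_0+CN$. By Gronwall's inequality, $N\le Cd_0$. Applying Lemma 5 to the $s$-derivative of (5), we conclude that
$$|\dot w|\le\frac{Cd_0}{J^+},\qquad|\dot z|\le\frac{Cd_0}{J^-},\qquad|\dot\phi_x|+|\dot\psi|\le Cd_0,\qquad|\dot\omega|\le Cd_1. \tag{15}$$

*Step 2: proof of (a).* Fix a $+$ label and let $\xi=\partial_s\eta^+$, so that $\partial_sf=\dot f+\xi f_x$ for any $f$. Then
$$D_+\xi=\kappa\,\partial_sw+(1-\kappa)\,\partial_sz,\qquad D_+\partial_sw=\mu(\dot\phi_x+\xi\phi_{xx})-\frac\beta2(\partial_sw+\partial_sz).$$
By (9) and (15), $|\partial_sz|\le C(d_0+|\xi|)/J^-$. Gronwall's inequality and (13) give $|\xi|+|\partial_sw|\le Cd_0$. It follows that
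$$|\partial_s\rho|+|\partial_su|+|\partial_s\psi|+|\partial_s\mathcal A^+|\le Cd_0/J^- . \tag{16}$$
Differentiate $D_+M=\mathcal AM$ in $s$ and use (13) to get $|\partial_sM^+|\le Cd_0$. By symmetry, $|\partial_s\eta^-|+|\partial_sM^-|\le Cd_0$. The bound on $\partial_sY^\pm$ follows from (8).

*Step 3: proof of (b).* We have
$$\partial_a\mathcal A^+=\mathcal A_\rho\,\frac{\rho}{2c}\,(p^+-z_xJ^+)+\mathcal A_\psi\,(\rho u+\omega)J^+ .$$
This is a smooth function of $(\rho,u,\psi,Y^+,\omega,z_x)$, which now range over a compact set. We claim that $\partial_s$ of each of these is $O(d_1)$. For the first four, this follows from (16) and (a).

For $\omega$, differentiate (5):
$$\omega_x=S_t\omega_0'+\partial_x\mathcal G\big[(\rho+\rho u^2+P)_x-\rho F-\rho u\big].$$
This is bounded, by (9) and Lemma 5. So $\partial_s\omega=\dot\omega+\xi\omega_x=O(d_1)$.

For $z_x$, write $z_x=\ell(\rho)\big(q^-/j^-+g(\rho)\big)$. Here $Y^-$ is evaluated at the label $b$ defined by $\eta^-(b,t)=\eta^+(a,t)$. This label moves with $s$ at the rate $(\partial_s\eta^+-\partial_s\eta^-)/J^-=O(d_0)$. By (8) and (14), $Y^-$ is Lipschitz in $b$. Together with (a) and (16), this gives $\partial_sz_x=O(d_1)$.

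Hence $|\partial_s\partial_a\mathcal A^+|\le Cd_1$. Applying $\partial_s\partial_a$ to $D_+M=\mathcal AM$ proves (b). ∎

**Corollary 8.** For all $s$,
$$0\le\min(T(U^s),R)-T_-\le Cd_1. \tag{17}$$
The maps $U\mapsto M^\pm_*$ and $U\mapsto j^\pm_*$ are locally Lipschitz from $(\mathcal S,\|\cdot\|_1)$ to $L^\infty$. Every datum of type $+$ has a $\|\cdot\|_1$-ball around it on which, for some $R$,
$$U\in\mathcal B_R,\qquad T<R,\qquad J^-\ge1/R. \tag{18}$$

*Proof.* For (17) we may assume $T_-<R$. For $t<T_-$, (11) gives $\inf_s\underline j^s(t)\le C(T_--t)$. By Proposition 7(a), $\underline j^s(t)\le C(T_--t+d_1)$ for every $s$. Apply the lower bound in (11) and let $t\to T_-$.

This proves (17), and hence **Theorem 1(d)**. The second assertion follows by comparing the solutions at time $T_-$, since $M$ and $Y$ are Lipschitz in $t$. The third then follows from (12). ∎

## 5. Smoothness in characteristic coordinates

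In this section, write $\lambda=\lambda_+$, $J=J^+$, $D=D_+$ and $E=J\partial_x=\partial_a$. The fields $D$ and $E$ commute. Fix times $0<t_0<t<\min(T,R)$, and set
$$|f|_m=\max_{i+r\le m}\ \sup_{\mathbb R\times[t_0,t]}|D^iE^rf| .$$
For $f\in C_b^\infty(\mathbb R\times[0,t])$ vanishing before time $t_0$, define
$$H_0f=\mathcal G(f/J),\qquad H_1f=\partial_x\mathcal G(f/J).$$
Lemma 5 gives $|H_0f|_0+|H_1f|_0\le C|f|_0$.

**Lemma 9.** If $m\ge1$ and $|f|_{m-1}+|\lambda|_{m-1}+|J|_{m-1}\le B$, then
$$|H_0f|_m+|H_1f|_m\le C(m,B)\big(1+|D^mf|_0+|D^m\lambda|_0\big).$$

*Proof.* Since $\partial_t(f/J)+\partial_x(\lambda f/J)=(Df)/J$, we have
$$\partial_tH_0f=H_0(Df)-H_1(\lambda f).$$
Put $H_2f=H_0(Df+f)-H_1(\lambda f)$. The equation $\mathcal LH_0f=f/J$ becomes $\partial_xH_1f=H_2f-f/J$. Consequently,
$$\partial_tH_1f=\partial_x\partial_tH_0f=H_1(Df)-H_2(\lambda f)+\lambda f/J .$$
The singular terms cancel in $DH_1f$, and we obtain
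$$
\begin{aligned}
DH_0f&=H_0(Df)-H_1(\lambda f)+\lambda H_1f,&\qquad EH_0f&=JH_1f,\\
DH_1f&=H_1(Df)-H_2(\lambda f)+\lambda H_2f,&\qquad EH_1f&=JH_2f-f .
\end{aligned}
$$
Each right side is a sum, with coefficients $\pm1,\pm\lambda,\pm J$, of $f$ and of terms $H_0\tilde f$, $H_1\tilde f$ with
$$\tilde f\in\{f,\ \lambda f,\ \lambda^2f,\ Df,\ D(\lambda f)\}.$$
Each such $\tilde f$ satisfies $|D^{m-1}\tilde f|_0\le C(1+|D^mf|_0+|D^m\lambda|_0)$, and also $|\tilde f|_{m-2}\le C$ if $m\ge2$. The lemma follows by induction on $m$, starting from the $|\cdot|_0$ bound. ∎

**Proposition 10.** Assume (18) and let $k\ge1$. There is $t_0(R)>0$ such that all derivatives $D^iE^r$, $i+r\le k$, of $w,z,\phi_x,\psi$ are bounded on $\mathbb R\times[3t_0,T)$. Moreover,
$$\|M^+_*\|_{C^k}\le C. \tag{19}$$
These bounds depend only on $R$, $k$ and an upper bound for $\|U\|_k$.

*Proof. Step 1: early times.* Since $\underline j$ is Lipschitz, we can choose $t_0(R)$ with $3t_0<T$ and $\underline j\ge C^{-1}$ on $[0,3t_0]$. On this interval, the local theory and (5) bound the $x$-derivatives of $w,z,\psi$ up to order $k$. Hence $E^r\mathcal A$ is bounded there for $r\le k$.

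We claim that all $(x,t)$-derivatives of $(w,z)$ up to order $k$ are bounded on $[t_0,3t_0]$. Suppose that those up to order $m<k$ are bounded on $[t_1,3t_0]$, and let $t_1<t_2<t_0$. Take a smooth $\chi(t)$ equal to $0$ before $t_1$ and to $1$ after $(t_1+t_2)/2$.

After time $(t_1+t_2)/2$, the function $\phi-\mathcal G(\chi\rho)$ is a bounded solution of $\mathcal Lf=0$. So all its derivatives are bounded after $t_2$. Derivatives of $\partial_x\mathcal G(\chi\rho)$ pass onto $\chi\rho$. Thus $F$ has $m$ bounded derivatives on $[t_2,3t_0]$. Equations (3) then convert time derivatives of $(w,z)$ into space derivatives and give order $m+1$. The claim follows in $k$ steps. In particular, $D^iE^r(w,z)$ is bounded on $[t_0,3t_0]$ for $i+r\le k$.

*Step 2: the nonlocal terms.* We prove the stated derivative bounds by induction on the order $m\le k$. Order $0$ is known. Assume order $m-1$.

Then $E^r\mathcal A$ is bounded on $[0,T)$ for $r\le m-1$. By (8), so are $E^rY$ and $E^rJ$. Since $DJ=E\lambda$, we get $|J|_{m-1}\le C$. Put
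$$N(t)=1+|w|_m+|z|_m .$$
Now let $\chi=0$ before $t_0$ and $\chi=1$ after $2t_0$. By (5), the functions
$$\phi_x-H_1(\chi\rho J)\qquad\text{and}\qquad\psi-H_0(\chi\rho J)+H_1(\chi\rho uJ)$$
are bounded solutions of $\mathcal Lf=0$ after $2t_0$. After $3t_0$, all their $(x,t)$-derivatives are bounded. Hence so are their $(D,E)$-derivatives up to order $m$.

Since $D^mJ=D^{m-1}E\lambda$, both $D^m(\chi\rho J)$ and $D^m(\chi\rho uJ)$ are $O(N)$. Lemma 9 therefore gives, for $t\ge3t_0$,
$$|D^iE^r(\phi_x,\psi,F)|\le CN(t),\qquad i+r\le m. \tag{20}$$
It remains to bound $N$.

*Step 3: the hyperbolic variables.* For $m=1$, the quantities $Dw=F$, $Ew=p$, $Dz=F+2cz_x$ and $Ez=Jz_x$ are bounded by (9) and (18).

Let $m\ge2$ and $t\ge3t_0$, and put $I(t)=1+\int_{3t_0}^tN$. By $Dw=F$ and (20), all derivatives of $w$ of order $m$ are $O(I)$. With $\nu=J/(2c)$, the equation for $z$ reads
$$Ez=\nu(Dz-F),\qquad |\nu|_{m-1}\le C. \tag{21}$$
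Applying $D^iE^r$ with $i+r=m-1$ gives $|D^iE^{r+1}z|\le C|D^{i+1}E^rz|+C$. So every derivative of $z$ of order $m$ is pointwise $O(1+|D^mz|)$. In particular, $|D^m\nu|\le C(I+|D^mz|)$.

Now apply $D^m$ to (21), and use $E-\nu D=-\nu D_-$:
$$D_-D^mz=D^mF-\frac1\nu\sum_{i=1}^m\binom mi D^i\nu\;D^{m-i}(Dz-F).$$
Each summand contains at most one factor of order $m$, namely $D^mz$ or $D^m\nu$. Hence
$$|D_-D^mz|\le CN+\frac CJ\big(I+|D^mz|\big).$$
Gronwall's inequality along $-$ characteristics, together with (13), gives $|D^mz|\le CI$. Thus $N\le CI$, and so $N\le C$. By (20), the induction closes.

Finally, $E^r\mathcal A$ is now bounded on $[0,T)$ for $r\le k$, which gives (19). ∎

**Proof of Theorem 2.** The first assertion follows from Proposition 10 for all $k$ and from the identities
$$D\eta^+=\lambda,\quad z_x=\frac{Dz-F}{2c},\quad \phi_{xx}=\psi-\rho,\quad E\phi=J\phi_x,\quad D\phi=\psi-\phi+\lambda\phi_x .$$
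Now assume a cusp of order $n$, and write $r=a-a_*$.

(a) By (12), $J\ge C^{-1}\min(1,r^{2n})$. So $(a,t)\mapsto(\eta^+,t)$ is a homeomorphism of $\mathbb R\times[0,T]$, and a diffeomorphism away from $(a_*,T)$. Moreover,
$$|\eta^+(a,t)-\eta^+(a',t)|\ge C^{-1}\min(1,|a-a'|^{2n+1}).$$
Since $\rho,u,z_x,\phi_{xx}$ are bounded and uniformly Lipschitz in $a$, the Hölder bounds follow.

(b) We have $\eta^+(a,T)-x_*=r^{2n+1}G(r)$ with $G$ smooth and positive. Hence $y=rG(r)^\vartheta$ is a smooth coordinate on the label line. At $(a_*,T)$, (10) gives $\partial_aw=-p_*$ for some $p_*>0$. At the same point, $\partial_az=Jz_x=0$ and $\partial_a\psi=J\psi_x=0$. The expansion follows, with $\alpha=p_*G(0)^{-\vartheta}/2$.

(c) We have $-\kappa w_x=-Dj/j$ and $j=j_*-\tau Dj+O(\tau^2)$. Where $j\le\varepsilon_0$, (10) therefore gives
$$0<-\tau\kappa w_x\le1+O(\tau),$$
and $-\tau\kappa w_x=1+O(\tau)$ at $a=a_*$. Outside any neighbourhood of $a_*$, $w_x$ is bounded. This proves the first limit.

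Since $DJ(a_*,T)=-\kappa_*p_*$, Taylor's formula gives
$$\eta^+(a,t)-x(t)=\kappa_*p_*\tau r+G(0)r^{2n+1}+O(r^{2n+2}+\tau r^2+\tau^2|r|),$$
$$w(\eta^+(a,t),t)-w(x(t),t)=-p_*r+O(r^2+\tau|r|).$$
Rescaling $r$ by $\tau^{1/(2n)}$ gives the second limit, with $\alpha'=G(0)(\kappa_*p_*)^{-2n-1}$. ∎

## 6. Genericity: proof of Theorem 3

### Openness

Let $U\in\mathcal O$ be of type $+$, and let $\tilde U\to U$ in $\|\cdot\|_3$. By Corollary 8, $\tilde U$ is eventually of type $+$, and $\tilde M_*\to M_*$ uniformly. By (19) with $k=3$ and interpolation, this convergence holds in $C^2$. Also $\tilde Y_0\to Y_0$ in $C^2$. Hence $\tilde j_*\to j_*$ in $C^2$.

So $\tilde j_*''>0$ on a fixed interval around $a_*$, and $\tilde j_*$ is bounded below by a positive constant outside it. Since $\inf\tilde j_*=0$, it has exactly one zero, which is nondegenerate. Thus $\tilde U\in\mathcal O$.

### Localizing the blow-up

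**Lemma 11.** Let $U\in\mathcal S$ with $\inf j_*^+=0$, and let $\delta>0$ be small. There are compactly supported perturbations of $w_0$, arbitrarily small in any $C^k$, after which the datum is of type $+$ and $\inf_{|a-a_0|\ge\delta}j_*^+>0$ for some $a_0$.

*Proof.* Fix $R$ such that a $\|\cdot\|_1$-ball around $U$ lies in $\mathcal B_R\cap\{T<R\}$. Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta'(0)=-1$. For small $\varepsilon>0$, choose $a_0$ with $j_*^+(a_0)\le\varepsilon\delta$. Set
$$h(a)=\varepsilon\delta\,\zeta\Big(\frac{a-a_0}\delta\Big),\qquad U^s=(w_0+sh,z_0,\phi_0),\qquad 0\le s\le1 .$$
Then $d_0\le C\varepsilon\delta$ and $d_1\le C\varepsilon$. By (8) and Proposition 7(a), at time $T_-$,
$$j^{+,s}=j^++sM^+_{12}h'+O(\varepsilon\delta),\qquad j^{-,s}=j^-+O(\varepsilon\delta). \tag{22}$$
Here quantities without the superscript $s$ refer to $U$.

By (17), $j^+(a_0,T_-)\le\varepsilon\delta+C(T-T_-)\le C\varepsilon$. So $M^+_{12}(a_0,T_-)\ge C^{-1}$ by (10). Taking $s=1$ in (22),
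$$0\le j^{+,1}(a_0,T_-)\le C(T-T_-)-C^{-1}\varepsilon+C\varepsilon\delta .$$
For $\delta$ small, this forces $T-T_-\ge C^{-1}\varepsilon$. By (11), $j^\pm(\cdot,T_-)\ge C^{-1}\varepsilon$.

By continuity of the lifespan, some $s$ satisfies $T(U^s)=T_-$. For this $s$ and small $\delta$, (22) gives $j_*^{-,s}\ge C^{-1}\varepsilon$ everywhere, and $j_*^{+,s}\ge C^{-1}\varepsilon$ for $|a-a_0|\ge\delta$. So $sh$ is the required perturbation. It tends to $0$ in every $C^k$ as $\varepsilon\to0$. ∎

### Density

Let $U\in\mathcal S$. By symmetry and Lemma 11, we may assume that $U$ is of type $+$. Fix a $\|\cdot\|_2$-ball around $U$, and a number $R$, such that (18) and $\|\cdot\|_2\le R$ hold on the ball. All constants below are uniform on this ball. In particular, $|\partial_aY^+|+|D_+\partial_aY^+|\le C$.

Choose $\delta$ small in terms of these constants, and apply Lemma 11 again. This gives a datum $\hat U$ in the interior of the ball, as close to $U$ as we wish. Its $j^+_*$ is bounded below by a positive constant outside the interior of $I=[a_0-\delta,a_0+\delta]$. It vanishes somewhere in $I$, so $j_*^+\le C\delta\le\varepsilon_0/2$ on $I$.

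Fix $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta''=-1$ on $[-1,1]$, and let $h=\delta^2\zeta((a-a_0)/\delta)$. Add $sh$ to the initial velocity of $\hat U$, and call the resulting function $j_*^+$ by the name $f_s$. By Theorem 2, $f_s$ is smooth. By Corollary 8, for small $|s|$ its zero set $Z_s$ is a nonempty subset of $I$, and $f_s$ is bounded below by a positive constant outside $I$.

Let $s'<s$ be small, and consider the segment joining the two data. It has $d_1\le C\delta(s-s')$, and $Y_0^+$ changes along it by exactly $(0,(s-s')h')^{\mathsf T}$. We compare
$$\partial_aj=(\partial_aM\,Y_0+MY_0')_1$$
for the two data at time $T_-$. By Proposition 7 and (14), the difference is $(s-s')M_{12}h''+O(d_1)$. By (17), passing from $T_-$ to the two blow-up times costs another $O(d_1)$. On $I$ we have $h''=-1$, and $M_{12}\ge C^{-1}$ by (10). Since $\delta$ is small,
$$(f_s-f_{s'})'\le-C^{-1}(s-s')\qquad\text{on }I. \tag{23}$$

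If $a\in Z_s$ and $a'\in Z_{s'}$, then
$$(f_s-f_{s'})(a)\le0\le(f_s-f_{s'})(a').$$
By (23), $a\ge a'$. So the open intervals $(\min Z_s,\max Z_s)$ are pairwise disjoint, and $Z_s$ is a single point for all but countably many $s$. Also $b(s)=\min Z_s$ is nondecreasing, so it has a finite derivative almost everywhere.

Take $s$ with both properties. Zeros of these nonnegative functions are critical points. Hence (23) gives, for $s'<s$,
$$f_s'(b(s))-f_s'(b(s'))=-(f_s-f_{s'})'(b(s'))\ge C^{-1}(s-s').$$
Divide by $s-s'$ and let $s'\uparrow s$. We get $f_s''(b(s))\,b'(s)\ge C^{-1}$, so $f_s''(b(s))>0$.

Thus the perturbed datum lies in $\mathcal O$ for almost every small $s$. All three perturbations are compactly supported, leave $\phi_0$ unchanged, and can be made arbitrarily small in any $C^k$. ∎

## 7. Prescribing the singularity: proof of Theorem 4

We work in a $\|\cdot\|_1$-ball around $U$ on which (18) holds. Constants $C$ may depend on $U$ and $f$, but not on $\delta$ or on the number $\Lambda\ge1$ below. Let $Y_0$ and $f_0=j_*^+$ belong to $U$. Then
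$$C^{-1}\min(1,a^2)\le f_0(a)\le Ca^2,\qquad f(a)\le Ca^2\quad(|a|\le1).$$

Let $\mathcal K$ be the set of $h\in C^\infty(\mathbb R)$, supported in $[-1,2]$, with
$$\|h\|_\infty\le4\Lambda\delta^3,\qquad\|h'\|_\infty\le\Lambda\delta^2,\qquad\|h^{(k)}\|_\infty\le R_k\quad(k\ge2).$$
We will choose $\Lambda$ first, then $\delta$, then the $R_k$. The set $\mathcal K$ is nonempty, convex and compact in $C^\infty$.

For $h\in\mathcal K$, let $M^h$ and $j^h$ denote $M_*^+$ and $j_*^+$ for the datum $(\rho_0,u_0+h,\phi_0)$. By (8),
$$j^h=m^h+M^h_{12}h',\qquad m^h:=(M^hY_0)_1 .$$
By Corollary 8, $j^h\le C\Lambda\delta^2\le\varepsilon_0$ on $[-2\delta,2\delta]$. So $M^h_{12}\ge C^{-1}$ there.

We compare this datum with $U$ along the segment joining them. At time $T_-$, their fundamental matrices differ by $O(\Lambda\delta^3)$, by Proposition 7(a). The matrix $D_+M=\mathcal AM$ is bounded in $C^1$ with respect to $a$, by (9), (14) and (18). So, by (17), each fundamental matrix changes by $O(\Lambda\delta^2)$ in $C^1$ between $T_-$ and its own blow-up time. Since $f_0(0)=0$, we obtain
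$$|m^h(a)-m^h(0)-f_0(a)|\le C\Lambda\delta^2\big(\delta+\min(1,|a|)\big). \tag{24}$$

Take $\chi\in C_c^\infty(-2\delta,2\delta)$ with $0\le\chi\le1$ and $\{\chi=1\}=[-\delta,\delta]$. Fix $\zeta\in C_c^\infty(1,2)$ with $\zeta\ge0$ and $\int\zeta=1$. Define
$$G^h=\chi\,\frac{f+m^h(0)-m^h}{M^h_{12}},\qquad \Phi(h)(a)=\int_{-\infty}^a\Big(G^h-\zeta\int_{\mathbb R}G^h\Big).$$

**The map $\Phi$ preserves $\mathcal K$.** By (24), $|G^h|\le C\delta^2+C\Lambda\delta^3$. This is at most $\Lambda\delta^2$ if $\Lambda$ is large and then $\delta$ is small. Hence $\int|G^h|\le4\Lambda\delta^3$. For small $\delta$, it follows that $\Phi(h)$ satisfies the support condition and the first two bounds defining $\mathcal K$.

By (19), for $k\ge1$, the norm $\|\Phi(h)^{(k+1)}\|_\infty$ is bounded in terms of $k$, $\delta$ and an upper bound for $\|h\|_{C^k}$. We can therefore choose $R_2,R_3,\dots$ successively so that $\Phi(\mathcal K)\subset\mathcal K$.

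**A fixed point.** By Corollary 8, $\Phi$ is continuous from $\mathcal K$ to $C^0$. Its range lies in the compact set $\mathcal K$, so it is continuous into $C^\infty$. The Schauder–Tychonoff theorem gives $h\in\mathcal K$ with $\Phi(h)=h$. For this $h$,
$$j^h-m^h(0)=\chi f+(1-\chi)\big(m^h-m^h(0)\big)-M^h_{12}\,\zeta\int G^h . \tag{25}$$
For small $\delta$, (24) gives $m^h(a)-m^h(0)\ge C^{-1}\min(1,a^2)$ when $|a|\ge\delta$. The last term of (25) is $O(\Lambda\delta^3)$ and is supported in $[1,2]$.

Thus the right side of (25) equals $f$ on $[-\delta,\delta]$, is positive elsewhere, and is bounded below by a positive constant for $|a|\ge2\delta$. Its infimum is $f(0)=0$. Since the datum is of type $+$, we also have $\inf j^h=0$. Hence $m^h(0)=0$, and $j^h$ has the stated form.

**The examples.** We have $\partial_a\eta^+(\cdot,T)=j^h/\ell$. By (10), $\partial_au=p/2\le-C^{-1}$ at every zero of $j^h$. This gives the following cases.

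- For $f=a^{2n}$, we get a cusp of order $n$.
- For $f=e^{-1/a^2}$, the map $\eta^+(\cdot,T)$ is a homeomorphism that is flat at $0$. So $u(\cdot,T)$ is continuous but lies in no Hölder class.
- For $f\equiv0$, all labels in $[-\delta,\delta]$ reach one point at time $T$. So $u(\cdot,T)$ has a jump.
- Let $f$ vanish exactly on the middle-thirds Cantor set, and let $\delta$ be a power of $1/3$. Then $\eta^+(\cdot,T)$ is a homeomorphism, and the gradient blows up exactly on a Cantor set.

Density of each class in $\mathcal S$ follows from Theorem 3, the reflection symmetry, and $\|h\|_{C^1}\le C\delta^2$. ∎
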